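\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\De}{\mathrm{D}^{\mathrm b}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Xk}{X^{[k]}}

\begin{document}

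\title[Wrong-way fibers on Hilbert schemes of K3 surfaces]{A short proof of the Reede--Zhang theorem on stable bundles on Hilbert schemes of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two series of K3 surfaces $X$, Reede and Zhang realized the Hilbert scheme $\Xk$ as a fine moduli space of stable bundles on $X$. They showed that the universal bundle also exhibits $X$ as a smooth connected component of a moduli space of stable bundles on $\Xk$. We give a short proof of their full theorem. It needs neither $\mathbb{P}^n$-functors, nor the derived McKay correspondence, nor stability with respect to movable curves.
\end{abstract}

\maketitle

\section*{Introduction}

A fine moduli space $M$ of stable vector bundles on a projective K3 surface $X$ is holomorphic symplectic \cite{Muk}, and it comes with a universal bundle $\cE$ on $X\times M$. Stable bundles on $M$ itself are hard to find when $\dim M>2$. The \emph{wrong-way fibers} $E_x=\cE|_{\{x\}\times M}$ are natural candidates, and they raise two questions.
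\begin{itemize}
\item Does one polarization of $M$ make all the $E_x$ stable?
\item Do they then fill a component of their moduli space, and is that component $X$?
\end{itemize}

Wray \cite{Wray} approached these questions through Hermite--Einstein metrics. Reede and Zhang \cite{RZ} answered them algebraically, building on Stapleton's work on tautological bundles \cite{Sta}, for the following surfaces and Mukai vectors.
\begin{itemize}
\item[(A)] $\NS(X)=\ZZ h$ with $h$ ample, $h^2=4k$ and $k\geqslant1$; here $v=(k+1,-h,1)$.
\item[(B)] $\NS(X)=\ZZ e\oplus\ZZ f$ with $e^2=-2k$, $ef=2k+1$, $f^2=0$ and $k\geqslant2$; here $h=e+(2k-1)f$ and $v=(2k-1,h,2k)$.
\end{itemize}
As in \cite{RZ}, the sign of the basis $(e,f)$ is chosen so that $f$ is effective. Our purpose is to give a simpler proof of their result.

\begin{thm}[Reede--Zhang]
In both cases the following hold.
\begin{enumerate}[\normalfont(1)]
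\item The moduli space $M=M_h(v)$ consists of $\mu_h$-stable vector bundles, is isomorphic to $\Xk$, and has an explicit universal family $\cE$ (Theorems \ref{A1} and \ref{B1}).
\item For some ample divisor $H$ on $M$, all members $E_x$ of the $X$-flat family $\cE$ are $\mu_H$-stable vector bundles (Theorems \ref{A2} and \ref{B2}).
\item The morphism $x\mapsto[E_x]$ is an isomorphism from $X$ onto a smooth connected component of the moduli space of $\mu_H$-stable sheaves on $M$ (Theorems \ref{A3} and \ref{B3}).
\end{enumerate}
\end{thm}

The proof in \cite{RZ} draws on several substantial theories. In case (B), stability on $X$ comes from an analysis of sheaves on the fibers of an elliptic fibration, and stability on $\Xk$ for a nef class uses the derived McKay correspondence. The step from nef to ample uses the hard Lefschetz theorem for semismall maps \cite{dCM} and stability with respect to movable curves \cite{GKP}. Part (3) is deduced from Addington's theorem that the universal ideal sheaf defines a $\mathbb{P}^{k-1}$-functor \cite{Add}. The later papers \cite{Ree,KRZ} treat other bundles with tools from the same list.

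We keep the families $\cE$ of \cite{RZ}, which are modelled on examples of Huybrechts--Lehn and Mukai. We also keep Stapleton's idea of computing slopes on $X^k$. The tools just listed are replaced by three direct arguments.

First, one lemma on determinants (Lemma \ref{sub}) controls subsheaves both on $X$ and on $X^k$. It is a variant of the minimal degree arguments in \cite[Lemma 2.1]{Yos} and \cite{RZ}. In case (B) it combines with Mukai's inequality to give stability on $X$. It also applies to $E_x$ directly, once the subschemes passing through $x$ are discarded.

Second, a single inequality moves the polarization into the ample cone for all $x$ at once (Lemma \ref{open}). For one bundle on a K\"ahler manifold, the same expansion of the polarization appears, with a curvature bound, in \cite[Lemma 2.12]{Jin}.

Third, we fix $k-1$ of the $k$ points and let the last one move. On such a slice $E_x$ becomes the spherical twist of a rank one object (Lemma \ref{slice}). The deformations of that object only move its singular points. Since $X$ has no vector fields, only the motion of $x$ survives as the slice varies, and (3) follows. The slice construction is the standard one for nested Hilbert schemes \cite{EGL}. Related constructions are used in \cite{KR} to recover a sheaf from its tautological sheaf.

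Section \ref{s1} states the standard facts that we use and proves three lemmas. Section \ref{s2} treats case (A), by means of criteria that are applied again to case (B) in Section \ref{s3}. We work over $\CC$.

\section{Background on reflections, Hilbert schemes and slopes}\label{s1}

Let $X$ be a projective K3 surface. Pull-backs, direct images and tensor products are derived, whereas $G^\vee$ is the ordinary dual of a sheaf $G$. The zero divisor counts as effective. An open subset of a smooth variety is \emph{big} if its complement has codimension at least two. Divisor classes and sections of reflexive sheaves extend uniquely from big open subsets.

\subsection{The reflection functor}
Let $T$ be the integral functor on $\De(X)$ whose kernel is the ideal sheaf $I_\Delta$ of the diagonal. Then $T[1]$ is the spherical twist in $\OO_X$. Hence $T$ is an equivalence, $T(\OO_X)=\OO_X[-2]$, and $T^{-1}$ has kernel $\RHom(I_\Delta,\OO)[2]$; see \cite{ST} and \cite[\S8.1]{Huy}.

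For a smooth variety $B$, let $q\colon X\times B\to X$ and $p\colon X\times B\to B$ be the projections. The same kernels define mutually inverse autoequivalences $T^{\pm1}$ of $\De(X\times B)$. They commute with restriction to the fibers of $p$ and, functorially in $K\in\De(B)$, with $-\otimes p^*K$. The kernels give exact triangles
\begin{equation}\label{tri}
T(G)\longrightarrow p^*p_*G\xrightarrow{\ \mathrm{ev}\ }G,
\qquad
p^*p_*G[1]\longrightarrow T^{-1}(G)[-1]\longrightarrow G,
\end{equation}
and, for $x\in X$, isomorphisms
\begin{equation}\label{fib}
T(G)|_{\{x\}\times B}\cong p_*(q^*I_x\otimes G),\qquad
T^{-1}(G)|_{\{x\}\times B}\cong p_*\RHom(q^*I_x,G)[2].
\end{equation}

\subsection{The Hilbert scheme}
We use the following classical facts; see \cite{Bea} and \cite[Lemma 1.10]{Wan}. The variety $\Xk$ is smooth, connected and projective of dimension $2k$, and $H^1(\OO_{\Xk})=0$. For $k\geqslant2$ the non-reduced subschemes form a prime divisor $D$ of class $2\delta$. Fix a set $W$ of $k-1$ distinct points, and double one point $w\in W$ along a varying tangent direction. This gives a curve $\ell\cong\mathbb{P}^1$ with $D\cdot\ell=-2$, and such curves cover a dense open subset of $D$. For $k=1$ we put $D=\emptyset$ and $\delta=0$, and conditions on $\ell$ are vacuous.

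Every divisor class on $\Xk$ has the form $c_k+b\delta$, where $b\in\ZZ$ and $c_k$ is induced by $c\in\NS(X)$. If $\alpha\in\NS(X)$ is ample, then $\alpha_k$ is nef. Writing $q_i\colon X^k\to X$ for the projections, we have
\begin{equation}\label{deg}
(c_k+b\delta)\cdot\alpha_k^{2k-1}=\kappa\,(c\alpha),\qquad
\Big(\sum q_i^*c\Big)\cdot\Big(\sum q_i^*\alpha\Big)^{2k-1}=\kappa'\,(c\alpha)
\end{equation}
with constants $\kappa,\kappa'>0$ that depend only on $k$ and $\alpha$.

For $x\in X$, let $U_x\subset X^k$ be the big open set of tuples of distinct points of $X\setminus\{x\}$. The natural map $u\colon U_x\to\Xk$ is an \'etale $\mathfrak S_k$-cover of an open set whose complement contains no prime divisor other than $D$. It satisfies $u^*(c_k+b\delta)=\sum q_i^*c$.

Let $\cZ\subset X\times\Xk$ be the universal subscheme, and put $\Phi(F)=p_*(q^*F\otimes I_\cZ)$ for $F\in\De(X)$. Over $U_x$ the subscheme $\cZ$ becomes a disjoint union of $k$ graphs. So there is an exact triangle on $U_x$
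\begin{equation}\label{triU}
u^*\Phi(F)\longrightarrow R\Gamma(F)\otimes\OO\longrightarrow\bigoplus_{i=1}^k q_i^*F,
\end{equation}
whose second arrow has the components $q_i^*(\mathrm{ev})$.

\subsection{Moduli spaces}
The tangent space to a moduli space of sheaves at a stable sheaf $G$ is $\Ext^1(G,G)$ \cite[Corollary 4.5.2]{HL}. On $X$ we write $v(G)=(\rk G,c_1(G),\chi(G)-\rk G)$ and $(r,c,s)^2=c^2-2rs$. For stable $G$, Riemann--Roch and Serre duality give $\dim\Ext^1(G,G)=v(G)^2+2$, hence Mukai's inequality
\begin{equation}\label{muk}
v(G)^2\geqslant-2.
\end{equation}
Let $M_h(v)$ be the moduli space of Gieseker $h$-semistable sheaves on $X$ with Mukai vector $v$. A connected component of $M_h(v)$ that contains only stable sheaves is all of $M_h(v)$ \cite[Theorem 4.1]{KLS}.

The next lemma is well known; compare \cite[Lemma 1.6]{RZ0}.

\begin{lem}\label{comp}
Let $\varphi\colon Y\to\cM$ be a morphism from a smooth connected projective variety of dimension $n$ to a quasi-projective scheme. If $\varphi$ is injective on closed points and the tangent spaces of $\cM$ along $\varphi(Y)$ have dimension at most $n$, then $\varphi$ is an isomorphism onto a connected component.
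\end{lem}

\begin{proof}
The image is closed and irreducible of dimension $n$. So $\cM$ is smooth of dimension $n$ along the image, which is therefore a smooth connected component. A bijective morphism of smooth complex varieties is an isomorphism.
\end{proof}

\begin{lem}\label{univ}
Let $\Theta$ be a composition of $T^{\pm1}$, shifts, and twists by line bundles on $X$. Suppose that $\Theta(I_Z)$ is a $\mu_h$-stable vector bundle with Mukai vector $v$ for every $Z\in\Xk$. Then $\cE=\Theta(I_\cZ)$ is a vector bundle on $X\times\Xk$, and it induces an isomorphism $\Xk\cong M_h(v)$. Thus $M_h(v)$ is fine, with universal family $\cE$.
\end{lem}

\begin{proof}
The derived fibers of $\cE$ at all closed points lie in degree zero, so $\cE$ is a vector bundle. Since $\Theta$ is an equivalence, the classifying morphism is injective, and the tangent spaces along its image have dimension $\dim\Ext^1(I_Z,I_Z)=2k$. By Lemma \ref{comp} it is an isomorphism onto a connected component. This component consists of stable sheaves, so it is $M_h(v)$.
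\end{proof}

\subsection{Degrees of subsheaves}

\begin{rem}\label{det}
Let $S$ be a subsheaf of rank $s$ of a direct sum of line bundles on a smooth variety. The projection of $S$ to a suitable sum $L$ of $s$ of the summands is generically an isomorphism. The determinant of this projection shows that $c_1(L)-c_1(S)$ is effective. If the determinant has no zeros, then $S\to L$ is an isomorphism on a big open set.
\end{rem}

\begin{lem}\label{sub}
Let $U$ be a big open subset of a smooth polarized projective variety. Let $G$ be a vector bundle on $U$ with $H^0(U,G)=0$ and with an exact sequence
\[
0\longrightarrow L_1\oplus\dots\oplus L_m\longrightarrow G\longrightarrow\OO_U^{\oplus n},
\]
where $m\geqslant0$ and the $L_i$ are line bundles of negative degree. Then every subsheaf $0\neq S\subset G$ has negative degree. More precisely, either $\deg S\leqslant\deg L_i$ for some $i$, or $-c_1(S)$ is effective and non-zero.
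\end{lem}

\begin{proof}
Apply Remark \ref{det} to $S'=S\cap\bigoplus L_i$ and to $S/S'\subset\OO^{\oplus n}$. If $S'\neq0$, we get $\deg S\leqslant\deg S'\leqslant\deg L_i$ for some $i$. If $S'=0$, then $-c_1(S)$ is effective. Were it zero, $S$ would be trivial on a big open set, and $G$ would have a non-zero section.
\end{proof}

\section{K3 surfaces of Picard number one}\label{s2}

The theorems of this section concern case (A). The lemmas and propositions of \S\ref{s22} and \S\ref{s23} hold for every projective K3 surface.

\subsection{The universal family}
Since $\NS(X)=\ZZ h$, a bundle $G$ on $X$ with $c_1(G)=-h$ that satisfies the hypotheses of Lemma \ref{sub} is $\mu_h$-stable. Indeed, its non-zero subsheaves $S$ have $\deg S\leqslant\deg G<0$. We first use this in a familiar extension argument; compare \cite[Lemma 2.1]{Ree}.

\begin{lem}\label{van}
If $Z\subset X$ has length $n\leqslant k+1$, then $I_Z(h)$ has no higher cohomology, and $h^0(I_Z(h))=2k+2-n$.
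\end{lem}

\begin{proof}
We have $H^2(I_Z(h))=0$ and $\chi(I_Z(h))=2k+2-n$. If $H^1(I_Z(h))\neq0$, Serre duality gives a non-split extension $0\to\OO_X\to P\to I_Z(h)\to0$. Then $H^0(P^\vee)=0$, and $0\to\OO_X(-h)\to P^\vee\to\OO_X$ is exact. So $P^\vee$, and with it $P$, is $\mu_h$-stable. But $v(P)=(2,h,2k+2-n)$ has square $4(n-k-2)\leqslant-4$, contrary to \eqref{muk}.
\end{proof}

\begin{thm}\label{A1}
The object $\cE=T(I_\cZ\otimes q^*\OO_X(h))$ is a family of $\mu_h$-stable vector bundles on $X$. It induces an isomorphism $\Xk\cong M_h(v)$ and is a universal family.
\end{thm}

\begin{proof}
Let $Z\in\Xk$. By Lemma \ref{van}, every subsheaf of colength one in $I_Z(h)$ has fewer sections than $I_Z(h)$. So $I_Z(h)$ is globally generated, and \eqref{tri} becomes an exact sequence
\[
0\longrightarrow T(I_Z(h))\longrightarrow H^0(I_Z(h))\otimes\OO_X\longrightarrow I_Z(h)\longrightarrow0.
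\]
The kernel is reflexive, hence locally free. It has no sections, and its Mukai vector is $(k+2)(1,0,1)-(1,h,k+1)=v$. It is therefore $\mu_h$-stable, and Lemma \ref{univ} applies.
\end{proof}

\subsection{Stability of the wrong-way fibers}\label{s22}
Slope stability for a nef class is defined by the same inequalities as for an ample class.

\begin{lem}\label{open}
Let $M$ be a smooth projective variety, $N$ a nef divisor and $A$ an ample divisor on $M$. Let $\cE$ be a vector bundle on $X\times M$ such that every $E_x$ is $\mu_N$-stable. Then, for every sufficiently small rational $\varepsilon>0$, all the $E_x$ are slope stable for the ample class $H=N+\varepsilon A$.
\end{lem}

\begin{proof}
Put $n=\dim M$ and $r=\rk\cE$. Choose line bundles $L'$ on $X$ and $L$ on $M$ such that $\cE^\vee\otimes(L'\boxtimes L)$ is globally generated. Then every $E_x$ embeds in a sum of copies of $L$. For $S\subset E_x$ of rank $0<s<r$, consider the numerical classes
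\[
\xi=\frac{c_1(S)}{s}-\frac{c_1(E_x)}{r},\qquad
\lambda=c_1(L)-\frac{c_1(E_x)}{r}.
\]
The class $\lambda$ is independent of $x$ and $S$, and $\lambda-\xi$ is $\mathbb{Q}$-effective by Remark \ref{det}. The number $\xi N^{n-1}$ is negative and lies in $\frac1{rs}\ZZ$. Since $H^{n-1}-N^{n-1}$ is a non-negative combination of products of nef classes,
\[
\xi H^{n-1}=\xi N^{n-1}+\xi\,(H^{n-1}-N^{n-1})
\leqslant-\frac1{r^2}+\lambda\,(H^{n-1}-N^{n-1}).
\]
The right side is independent of $x$ and $S$, and it is negative for small $\varepsilon$.
\end{proof}

\begin{prop}\label{stab}
Let $\alpha\in\NS(X)$ be ample, and let $c_0\in\NS(X)$ be such that $c_0\alpha$ is the largest negative value of $c\mapsto c\alpha$ on $\NS(X)$. Let $\cE$ be a vector bundle on $X\times\Xk$. Suppose that, for every $x$, the bundle $u^*E_x$ on $U_x$ has first Chern class $\sum q_i^*c_0$ and satisfies the hypotheses of Lemma \ref{sub} for the polarization $\sum q_i^*\alpha$. Then all the $E_x$ are $\mu_H$-stable for one ample divisor $H$.
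\end{prop}

\begin{proof}
Let $0\neq S\subset E_x$ have smaller rank than $E_x$, and write $c_1(S)=c_k+b\delta$. Lemma \ref{sub} for $u^*S$, together with \eqref{deg}, gives $c\alpha<0$. Hence $c\alpha\leqslant c_0\alpha<0$, and $\mu_{\alpha_k}(S)<\mu_{\alpha_k}(E_x)$ by \eqref{deg}. Now apply Lemma \ref{open} with $N=\alpha_k$ and clear denominators.
\end{proof}

\begin{thm}\label{A2}
For the family of Theorem \ref{A1}, all the $E_x$ are $\mu_H$-stable for one ample divisor $H$ on $\Xk$.
\end{thm}

\begin{proof}
By \eqref{fib} we have $E_x\cong\Phi(I_x(h))$. So \eqref{triU} gives an exact sequence on $U_x$
\[
0\longrightarrow u^*E_x\longrightarrow H^0(I_x(h))\otimes\OO\longrightarrow\bigoplus q_i^*\OO_X(h)\longrightarrow0.
\]
As $H^0(U_x,\OO)=\CC$, a section of $u^*E_x$ is a section of $I_x(h)$ that vanishes at every point of $X\setminus\{x\}$. Hence it is zero. Apply Proposition \ref{stab} with $\alpha=h$ and $c_0=-h$.
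\end{proof}

\subsection{The smooth connected component}\label{s23}
Let $B\subset X^{k-1}$ be a non-empty open set of tuples of distinct points; for $k=1$ it is a point. Let $\cW\subset X\times B$ be the disjoint union of the graphs of the $k-1$ projections $B\to X$. Let $\sigma\colon Y\to X\times B$ be the blow-up of $\cW$, with exceptional divisor $D_Y$.

\begin{lem}\label{slice}
The map $(y,W)\mapsto\{y\}\cup W$ extends to a morphism $\psi\colon Y\to\Xk$, and for every $F\in\De(X)$ we have
\begin{equation}\label{key}
\sigma_*\psi^*\Phi(F)\cong T(q^*F\otimes I_\cW).
\end{equation}
On the curve $\ell$ given by $W\in B$ and $w\in W$, there is an exact triangle
\begin{equation}\label{tril}
\Phi(F)|_\ell\longrightarrow R\Gamma(F\otimes I_W)\otimes\OO_\ell\longrightarrow F|_w\otimes\OO_\ell(1).
\end{equation}
\end{lem}

\begin{proof}
Consider the ideal sheaf $I'=(\id_X\times p\sigma)^*I_\cW$ on $X\times Y$, and the graph $\gamma\colon Y\to X\times Y$ of $q\sigma$. The natural map $\gamma^*I'=\sigma^*I_\cW\to\OO_Y(-D_Y)$ gives an exact sequence
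\[
0\longrightarrow J\longrightarrow I'\longrightarrow\gamma_*\OO_Y(-D_Y)\longrightarrow0.
\]
The sheaves $\OO/I'$ and $I'/J$ are flat over $Y$, of lengths $k-1$ and $1$. So $J$ defines a flat family of subschemes of length $k$, and we let $\psi$ be its classifying morphism.

Put $\cA=q^*F\otimes I_\cW$. Tensoring the sequence with $F$ and pushing forward to $Y$, we obtain by base change an exact triangle
\[
\psi^*\Phi(F)\longrightarrow\sigma^*p^*p_*\cA\longrightarrow\sigma^*q^*F\otimes\OO_Y(-D_Y).
\]
By construction, its second arrow is $\sigma^*(\mathrm{ev})$ followed by the map induced by $\sigma^*I_\cW\to\OO_Y(-D_Y)$. Since $\sigma_*\OO_Y=\OO$ and $\sigma_*\OO_Y(-D_Y)=I_\cW$, the functor $\sigma_*$ turns this arrow into $\mathrm{ev}\colon p^*p_*\cA\to\cA$. Now \eqref{key} follows from \eqref{tri}. Finally, $\psi$ identifies the exceptional line over $(w,W)$ with $\ell$, and restricting the triangle to this line gives \eqref{tril}.
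\end{proof}

\begin{lem}\label{poles}
Let $E$ be a vector bundle of rank $r$ on $\Xk$ such that
\begin{equation}\label{split}
E|_\ell\cong\OO_\ell(\pm1)\oplus\OO_\ell^{\oplus(r-1)}\quad\text{for general }\ell.
\end{equation}
Then $u^*\colon H^1(\Xk,\sEnd\,E)\to H^1(U_x,u^*\sEnd\,E)$ is injective.
\end{lem}

\begin{proof}
Represent a class in the kernel by an extension $0\to\sEnd\,E\to P\to\OO\to0$. Averaging a splitting on $U_x$ over $\mathfrak S_k$ gives a section $s$ of $P$ on $u(U_x)$ that lifts $1$. Let $n\geqslant0$ be minimal such that $s$ extends to a global section of $P(nD)$.

If $n>0$, then $s|_D$ is non-zero and maps to zero in $\OO(nD)|_D$. So it is a non-zero section of $(\sEnd\,E)(nD)|_D$. This is impossible, because on a general $\ell$ all summands of this bundle have degree at most $1-2n<0$. Hence $n=0$, and the extension splits.
\end{proof}

\begin{prop}\label{crit}
Let $\cE$ be a vector bundle on $X\times\Xk$ whose wrong-way fibers are $\mu_H$-stable for an ample $H$ and satisfy \eqref{split}. Suppose that $E_x\cong\Phi(F_x)$, where $F_x$ is $I_x$ or $\RHom(I_x,\OO_X)$ up to a shift and a twist by a line bundle. Then $x\mapsto[E_x]$ is an isomorphism from $X$ onto a connected component of the moduli space of $\mu_H$-stable sheaves.
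\end{prop}

\begin{proof}
We check the two conditions of Lemma \ref{comp}. Fix $x$, let $B\subset X^{k-1}$ be the big open set of tuples of distinct points of $X\setminus\{x\}$, and put $\cA=q^*F_x\otimes I_\cW$.

\emph{Injectivity.} If $E_x\cong E_y$, then $\cA\cong q^*F_y\otimes I_\cW$ by \eqref{key}. For $y\neq x$ the right side is a shifted line bundle near $\{x\}\times B$, and $\cA$ is not. So $y=x$.

\emph{Tangent spaces.} The functor $T^{-1}\sigma_*\psi^*$ and the passage from global to local Ext give a linear map
\[
\rho\colon\Ext^1(E_x,E_x)\longrightarrow\Ext^1(\cA,\cA)\longrightarrow H^0\big(X\times B,\sExt^1(\cA,\cA)\big).
\]
It suffices to show that the target has dimension two and that $\rho$ is injective.

The subscheme $V=(\{x\}\times B)\sqcup\cW$ is smooth of codimension two. Shifts, twists and derived duals do not change the complex of endomorphisms of an object. So the sheaves $\sExt^i(\cA,\cA)$ agree with $\sExt^i(I_V,I_V)$. They vanish for $i<0$ and equal $\OO$ for $i=0$. For $i=1$ the Koszul resolution gives the normal bundle:
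\[
\sExt^1(I_V,I_V)\cong\det N_V\otimes N_V^\vee\cong N_V.
\]
On $\{x\}\times B$ this bundle is $\OO_B^{\oplus2}$. On each component of $\cW$ it is the pull-back of the tangent bundle of $X$ by a projection $B\to X$. As $B$ is big and $X$ has no non-zero vector fields, $H^0(N_V)=\CC^2$.

Now suppose that $\rho(\xi)=0$. By the local-to-global sequence, the image of $\xi$ in $\Ext^1(\cA,\cA)$ is $\beta\cdot\id$ for some $\beta\in H^1(X\times B,\OO)$. Since $H^1(\OO_X)=0$, the class $\beta$ is pulled back from $B$, so $T$ commutes with multiplication by $\beta$. Thus $\sigma_*\psi^*\xi=\beta\cdot\id$. Over the open set $U_x\subset X\times B$, the map $\sigma$ is an isomorphism and $\psi=u$. Hence $u^*\xi=\beta|_{U_x}\cdot\id$. Taking traces gives
\[
\rk(E_x)\,\beta|_{U_x}=u^*\tr(\xi)=0,
\]
because $H^1(\OO_{\Xk})=0$. So $u^*\xi=0$, and $\xi=0$ by Lemma \ref{poles}.
\end{proof}

\begin{thm}\label{A3}
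With $H$ as in Theorem \ref{A2}, the morphism $x\mapsto[E_x]$ is an isomorphism from $X$ onto a smooth connected component of the moduli space of $\mu_H$-stable sheaves on $\Xk$.
\end{thm}

\begin{proof}
We have $E_x\cong\Phi(I_x(h))$. For $x\notin W$, the triangle \eqref{tril} exhibits $E_x|_\ell$ as a subbundle of degree $-1$ of a trivial bundle on $\mathbb{P}^1$. So \eqref{split} holds, and Proposition \ref{crit} applies.
\end{proof}

\section{K3 surfaces of Picard number two}\label{s3}

\subsection{Divisors on the surface}
Let $X$ be as in case (B). Following \cite{RZ}, we use $h=e+(2k-1)f$ for stability on $X$ and $\widehat h=2ke+(2k-1)f$ for stability on $\Xk$. Since $fh=2k+1$ and $eh=(2k-1)(2k+1)-2k$, we have
\begin{equation}\label{num}
0<eh<(2k-1)\,fh.
\end{equation}
Moreover $e\widehat h=-1$.

\begin{lem}\label{div}
The classes $h$ and $\widehat h$ are ample, and neither $e$ nor $-e$ is effective. A non-zero effective class $c$ with $ch<eh$ is a positive multiple of $f$.
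\end{lem}

\begin{proof}
For $c=ae+nf$ we have $c^2=2a\big((2k+1)n-ka\big)$. The value $-2$ would force $a=\pm1$ and $(2k+1)\mid(k-1)$, which is impossible. By adjunction all irreducible curves have non-negative square, so all effective classes are nef. In particular $\pm e$ are not effective.

The classes $h$ and $\widehat h$ have positive square and meet $f$ positively, so they are effective by Riemann--Roch. By the Hodge index theorem they are positive on every curve, so they are ample.

If $c$ is effective, then $cf\geqslant0$ gives $a\geqslant0$. If $a>0$, then $c^2\geqslant0$ gives $n>0$, whence $ch>eh$.
\end{proof}

\subsection{The universal family}

\begin{thm}\label{B1}
The object $\cE=T^{-1}(I_\cZ\otimes q^*\OO_X(e))\otimes q^*\OO_X(f)[-1]$ is a family of $\mu_h$-stable vector bundles on $X$. It induces an isomorphism $\Xk\cong M_h(v)$ and is a universal family.
\end{thm}

\begin{proof}
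Let $Z\in\Xk$ and $P=T^{-1}(I_Z(e))[-1]$. As $\pm e$ are not effective, the cohomology of $I_Z(e)$ lies in degree one, where it has dimension $-\chi(I_Z(e))=2k-2$. By \eqref{tri}, $P$ is a torsion free sheaf in an exact sequence
\[
0\longrightarrow\OO_X^{\oplus(2k-2)}\longrightarrow P\longrightarrow I_Z(e)\longrightarrow0.
\]
Thus $v(P)=(2k-1,e,-1)$ and $v(P(f))=v$. By Lemma \ref{univ}, it remains to show that $P$ is $\mu_h$-stable and locally free.

Consider the vector bundle $G=P^\vee$. We have $v(G)=(2k-1,-e,t-1)$, where $t\geqslant0$ is the length of $P^{\vee\vee}/P$. Lemma \ref{sub} applies to $G$: the sequence $0\to\OO_X(-e)\to G\to\OO_X^{\oplus(2k-2)}$ is exact, and the equivalence $T$ gives
\[
H^0(G)=\Hom(P,\OO_X)=\Hom(I_Z(e)[-1],\OO_X[-2])=0.
\]

Suppose that $G$ is not $\mu_h$-stable. Refine its Harder--Narasimhan filtration to a filtration $0=G_0\subset\dots\subset G_m=G$, with $m\geqslant2$, whose factors $Q_i=G_i/G_{i-1}$ are torsion free and $\mu_h$-stable of non-increasing slopes. For $0<i<m$ we have $\mu_h(G_i)\geqslant\mu_h(G)$, hence $\deg G_i>-eh$. By Lemmas \ref{sub} and \ref{div}, $-c_1(G_i)$ is a positive multiple of $f$. We can therefore write
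\[
v(Q_i)=(r_i,-n_if,s_i)\quad(i<m),\qquad
v(Q_m)=(r_m,nf-e,s_m),\qquad n=\sum_{i<m}n_i.
\]
Here $n_1\geqslant1$, and so all $n_i\geqslant1$ by the ordering of the slopes.

For $i<m$, Mukai's inequality \eqref{muk} reads $r_is_i\leqslant1$, so $s_i\leqslant1\leqslant n_i$. Moreover, $\mu_h(Q_1)\geqslant\mu_h(G)$ and \eqref{num} give $r_1>n_1\geqslant1$, so that $s_1\leqslant0\leqslant n_1-1$. It follows that $s_m=t-1-\sum_{i<m}s_i\geqslant-n$. Since $r_m<2k+1$, we get
\[
v(Q_m)^2=-2k-2n(2k+1)-2r_ms_m\leqslant-2k-2n(2k+1-r_m)<-2,
\]
contrary to \eqref{muk}. Hence $G$ is $\mu_h$-stable.

Finally, \eqref{muk} for $G$ reads $(2k-1)t\leqslant k$. Thus $t=0$, and $P=G^\vee$ is a $\mu_h$-stable vector bundle.
\end{proof}

\subsection{Stability of the wrong-way fibers}
By \eqref{fib}, the wrong-way fibers of this family are
\[
E_x\cong\Phi(F_x),\qquad F_x=\RHom(I_x,\OO_X(e))[1].
\]
On $X\setminus\{x\}$ the complex $F_x$ is just $\OO_X(e)[1]$.

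\begin{thm}\label{B2}
For the family of Theorem \ref{B1}, all the $E_x$ are $\mu_H$-stable for one ample divisor $H$ on $\Xk$.
\end{thm}

\begin{proof}
Since $\Hom(I_x,\OO_X(e))=H^0(\OO_X(e))=0$, the triangle \eqref{triU} gives an exact sequence on $U_x$
\[
0\longrightarrow\bigoplus q_i^*\OO_X(e)\longrightarrow u^*E_x\longrightarrow\Ext^1(I_x,\OO_X(e))\otimes\OO\longrightarrow0.
\]
The left term has no sections. The connecting map sends $\eta\in\Ext^1(I_x,\OO_X(e))$ to the classes $q_i^*(\eta|_{X\setminus\{x\}})\in H^1(U_x,q_i^*\OO_X(e))$.

Suppose that these classes vanish. Fixing the last $k-1$ coordinates, we see that the extension $0\to\OO_X(e)\to P_\eta\to I_x\to0$ defined by $\eta$ splits outside a finite set. A retraction there is a section of the reflexive sheaf $P_\eta^\vee(e)$. It therefore extends to $X$, and $\eta=0$.

Hence $H^0(U_x,u^*E_x)=0$. As $e\widehat h=-1$, Proposition \ref{stab} applies with $\alpha=\widehat h$ and $c_0=e$.
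\end{proof}

\subsection{The smooth connected component}

\begin{thm}\label{B3}
With $H$ as in Theorem \ref{B2}, the morphism $x\mapsto[E_x]$ is an isomorphism from $X$ onto a smooth connected component of the moduli space of $\mu_H$-stable sheaves on $\Xk$.
\end{thm}

\begin{proof}
Let $x\notin W$. Since $\Hom(I_x,I_W(e))=0$, the triangle \eqref{tril} gives an exact sequence
\[
0\longrightarrow\OO_\ell(1)\longrightarrow E_x|_\ell\longrightarrow\Ext^1(I_x,I_W(e))\otimes\OO_\ell\longrightarrow0.
\]
It splits because $H^1(\OO_\ell(1))=0$. So \eqref{split} holds, and Proposition \ref{crit} applies.
\end{proof}

\end{document}
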